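\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On Moderate Deviations of Hotelling's Statistic\\ via Mixtures of Gambling Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how far into the tail the chi-squared approximation to Hotelling's $T^2$ statistic remains accurate.
Liu and Shao (2013) proved that its relative error at the threshold $x^2$ vanishes for $x=o(n^{1/6})$, provided that a moment of order greater than three is finite. They conjectured that a third moment suffices and that this range is optimal.
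We prove both parts of the conjecture in every fixed dimension, with relative error $O((1+x)^3/\sqrt n)$, and we find the limit of the tail ratio when $x$ is of order $n^{1/6}$.
The underlying theorem allows nonidentical distributions and moments of any order in $(2,3]$.
The proof replaces the logarithmic wealth of a constant bettor by a polynomial, mixes over the bettors, and uses the mixture as a change of measure.
The same mixture yields logarithmic moderate deviations and the law of the iterated logarithm on the whole generalized domain of attraction of the normal law.
\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{et} $X_1,\ldots,X_n$ be i.i.d.\ random vectors in $\Real^d$ with unknown mean $\mu$, sample mean $\bar X$, and unbiased sample covariance $\hat\Sigma$.
The classical confidence set for $\mu$ is the ellipsoid on which $T<x$, where
\[
T^2=n(\bar X-\mu)^\top\hat\Sigma^{-1}(\bar X-\mu)
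\]
is Hotelling's statistic. The threshold is usually calibrated by the limiting tail $H(x)=\P\{\chi^2_d\ge x^2\}$.
An additive error bound says little when $H(x)$ is small.
For example, an analyst who runs a million tests needs each of them at a level of about $10^{-8}$, and must know that the \emph{ratio} $\P\{T\ge x\}/H(x)$ is close to one.

For $d=1$, a finite third moment makes the ratio tend to one uniformly for $x=o(n^{1/6})$~\cite{Shao1999}, with error $O((1+x)^3/\sqrt n)$~\cite{JSW}.
For $d\ge2$, Liu and Shao~\cite{LiuShao} obtained convergence in the same range, for one and two samples, under a finite moment of order $3+\delta$.
They conjectured that the third moment is enough and that the range cannot be widened; see also the survey~\cite{ShaoWang}.
To our knowledge, this conjecture has remained open.

We approach it through a mixture resembling one that Ryu and Bhatt~\cite{RyuBhatt} used for confidence sequences.
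They replace the logarithm in the wealth of a constant bettor by a polynomial. The wealth then depends on the data only through empirical moments, and it can be mixed over bettors with a conjugate prior.
With a quadratic polynomial, such a mixture is essentially $e^{T^2/2}$.
Using it as a likelihood ratio reduces the tail of $T$ to an ordinary normal approximation, one bettor at a time.
The contributions are as follows.

\begin{enumerate}
\item We prove the conjecture. If the covariance $\Sigma$ is nonsingular and $\beta=\E|\Sigma^{-1/2}(X_1-\mu)|^3$ is finite, then
\[
\Bigl|\frac{\P\{T\ge x\}}{H(x)}-1\Bigr|\le C_d\,\frac{(1+x)^3\beta}{\sqrt n}
\qquad\text{whenever }(1+x)^3\beta\le\sqrt n .
\]
The two-sample statistic obeys a bound of the same form (Corollary~\ref{cor:hotelling}). For every skewed distribution, the ratio has a limit greater than one when $x/n^{1/6}$ has a positive limit (Corollary~\ref{cor:optimal}). Both statements follow from Theorem~\ref{thm:main}, which identifies the ratio with the average wealth of a sphere of bettors.

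\item We prove logarithmic moderate deviations and the law of the iterated logarithm for $T$ on the whole generalized domain of attraction of the normal law (Theorem~\ref{thm:gdoan}). Dembo and Shao~\cite{DemboShao} had obtained these when the truncated variances are comparable in all directions.
\end{enumerate}

Section~\ref{sec:prelim} introduces the notation and the wealth process.
Section~\ref{sec:uniform} treats the simpler question of time-uniform upper bounds, and Section~\ref{sec:exact} determines the exact tail.
Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and open questions.
The appendices contain the moment estimates and the remaining proofs.

\section{Preliminaries}\label{sec:prelim}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\sigma$ for the uniform distribution on the unit sphere.
The vector $G$ is standard Gaussian and independent of everything else, and $\phi_\Gamma$ is the density of $N(0,\Gamma)$.
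Constants, including those hidden in $\lesssim$ and $O(\cdot)$, may always depend on $d$.
The tail $H(x)=\P\{|G|\ge x\}$ satisfies
\begin{equation}\label{eq:H}
H(x)\asymp(1+x)^{d-2}e^{-x^2/2},\qquad -H'(x)\lesssim(1+x)H(x)\qquad(x\ge0).
\end{equation}

\subsection{Self-Normalized Sums}
For vectors $\xi_1,\ldots,\xi_n$, define
\[
S=\sum_{i}\xi_i,\qquad V=\sum_i\xi_i\xi_i^\top,\qquad R^2=\sup_{\theta\in\Real^d}\{2\theta\cdot S-\theta^\top V\theta\},\quad R\ge0.
\]
A subscript $k$ on $S,V,R$ or $T$ means that only the first $k$ vectors are used.
The quantity $R$ is unchanged by an invertible linear map of the $\xi_i$, and $SS^\top\preceq R^2V$.
If $V$ is invertible, then $R=|V^{-1/2}S|$. If moreover $\xi_i=X_i-\mu$, then
\begin{equation}\label{eq:TR}
T^2=\frac{(n-1)R^2}{n-R^2}.
\end{equation}
We set $T=\infty$ when the matrix to be inverted is singular, which agrees with \eqref{eq:TR} at $R^2=n$.
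Adding one rank-one term at a time to the identity shows that
\begin{equation}\label{eq:det}
\det V\le\det(I+V)\le\prod_i(1+|\xi_i|^2).
\end{equation}

\subsection{Standard Inequalities}
\begin{theorem}[Ville~\cite{Ville}]\label{thm:ville}
A nonnegative supermartingale $(Z_k)$ satisfies $\P\{\sup_k Z_k\ge a\}\le \E Z_0/a$ for all $a>0$.
\end{theorem}

\begin{theorem}[Bentkus~\cite{Bentkus}]\label{thm:bentkus}
If $Y_i$ are independent centered vectors whose sum has an invertible covariance $Q$, then for every convex set $K$,
\[
\Bigl|\P\Bigl\{\sum_iY_i\in K\Bigr\}-\P\{Q^{1/2}G\in K\}\Bigr|\lesssim\sum_i\E|Q^{-1/2}Y_i|^3 .
\]
\end{theorem}
We use this together with the classical bound $\P\{\operatorname{dist}(G,\partial K)\le w\}\lesssim w$ for convex $K$~\cite[Sec.~3]{BR}.
The next statement is the matrix Chernoff bound~\cite[Thm.~1.1 and Rem.~5.3]{Tropp}, applied to truncated summands.

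\begin{theorem}[Tropp]\label{thm:tropp}
If the $\xi_i$ are independent and $\sum_i\E[\xi_i\xi_i^\top;|\xi_i|\le\kappa]\succeq\frac34I$, then $\P\{V\not\succeq\frac12I\}\le d\,e^{-1/(24\kappa^2)}$.
\end{theorem}

\subsection{Polynomial Wealth}
A bettor who stakes $\theta$ on a centered outcome $\xi$ multiplies her wealth by $1+\theta\cdot\xi$.
We replace $\log(1+u)$ by $u-u^2/2$, so that the gain becomes $\psi(u)=e^{u-u^2/2}\in(0,\sqrt e\,]$.
The polynomials in~\cite{RyuBhatt} are lower bounds on the logarithm. Ours is not, but it keeps the game fair up to third order.
Indeed, Taylor's theorem and the boundedness of $\psi$ and $\psi'$ give
\begin{equation}\label{eq:psi}
\begin{aligned}
|\psi(u)-1|&\lesssim\min(1,|u|),& |\psi(u)-1-u|&\lesssim\min(|u|,|u|^3),\\
|\psi'(u)-1|&\lesssim\min(1,u^2),& |\psi(u)-1-u+u^3/3|&\lesssim\min(|u|^3,u^4).
\end{aligned}
\end{equation}
The wealth of the constant bettor $\theta$ is
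\begin{equation}\label{eq:wealth}
W_\theta=\prod_i\psi(\theta\cdot\xi_i)=\exp\bigl(\theta\cdot S-\tfrac12\theta^\top V\theta\bigr)
=\exp\bigl(\tfrac12R^2-\tfrac12|V^{1/2}\theta-V^{-1/2}S|^2\bigr),
\end{equation}
where the last form requires $V$ to be invertible.
We denote the expected wealth, and its average over a sphere, by
\[
M(\theta)=\E W_\theta,\qquad \Psi(x)=\int M(xv)\,\sigma(dv).
\]

\subsection{The Blueprint}
Integrating \eqref{eq:wealth} against the flat conjugate prior gives $(2\pi)^{d/2}(\det V)^{-1/2}e^{R^2/2}$.
Thus $R$ is large only when a whole ellipsoid of bettors is rich, and Ville's inequality bounds the tail of $R$ up to a polynomial factor.

To remove that factor, we tilt the distribution by each $W_\theta$ and integrate over $\theta$.
Under the tilt, $R$ is typically close to $|\theta|$, so the rare event becomes a central one.
The remaining difficulty is that, with three moments, $V$ may fluctuate by much more than the target accuracy.
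We deal with this by conditioning on the larger summands. The smaller ones contribute an almost deterministic matrix and an almost Gaussian vector, and this Gaussian vector smooths the dependence on the larger ones.

\section{Time-Uniform Bounds and Observations Without a Variance}\label{sec:uniform}
We begin with a bound that needs only first moments.

\begin{lemma}\label{lem:mixture}
Let $\xi_1,\ldots,\xi_n$ be independent and centered. For $x\ge0$, put $\lambda=1+x$ and
\[
\Delta=\sum_i\Delta_i,\qquad\Delta_i=\E\bigl[\min(|\lambda\xi_i|,|\lambda\xi_i|^3)+\min(|\xi_i|,|\xi_i|^2)\bigr].
\]
Then, for a constant $C=C(d)$,
\[
\P\{\exists k\le n:\ R_k\ge x,\ V_k\succeq\tfrac12I\}\le C\lambda^de^{-x^2/2+C\Delta}.
\]
\end{lemma}
\begin{proof}
Consider the mixture
\[
Z_k=\int_{|\theta|\le3\lambda}\prod_{i\le k}\psi(\theta\cdot\xi_i)\sqrt{1+|\xi_i|^2}\,d\theta .
\]
By \eqref{eq:psi} and $\sqrt{1+a^2}-1\le\min(a,a^2)$, the $i$th factor has mean at most $1+C\Delta_i$.
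Hence $Z_k\exp(-C\sum_{i\le k}\Delta_i)$ is a nonnegative supermartingale with $Z_0\lesssim\lambda^d$.

Suppose that $R_k\ge x$ and $V_k\succeq\frac12I$. Let $z=V_k^{-1/2}S_k$, and let $z'$ be its projection onto the ball of radius $x+1$.
On the ellipsoid $\{\theta:|V_k^{1/2}\theta-z'|\le1\}$ we have $|\theta|\le\sqrt2(x+2)\le3\lambda$ and $|V_k^{1/2}\theta-z|\le\max(1,R_k-x)$.
By \eqref{eq:wealth}, every bettor in this ellipsoid has wealth at least $e^{(x^2-1)/2}$ at time $k$.
Its volume is a constant times $(\det V_k)^{-1/2}$, so \eqref{eq:det} gives $Z_k\gtrsim e^{x^2/2}$.
Theorem~\ref{thm:ville} finishes the proof.
\end{proof}

Now let $X$ be centered and not concentrated on a hyperplane. By a theorem of Hahn and Klass~\cite{HahnKlass}, it belongs to the \emph{generalized domain of attraction of the normal law} exactly when
\begin{equation}\label{eq:HK}
\lim_{t\to\infty}\sup_{|v|=1}\frac{t^2\,\P\{|v\cdot X|>t\}}{\E\min((v\cdot X)^2,t^2)}=0.
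\end{equation}
The variance may be infinite, and the truncated variances may grow at different rates in different directions.

\begin{theorem}\label{thm:gdoan}
Let $X_1,X_2,\ldots$ be i.i.d.\ copies of such an $X$ satisfying \eqref{eq:HK}.
\begin{enumerate}
\item[(a)] If $x_n\to\infty$ and $x_n=o(\sqrt n)$, then
\[
\lim_n x_n^{-2}\log\P\{T_n\ge x_n\}=\lim_n x_n^{-2}\log\P\Bigl\{\max_{n\le k\le2n}T_k\ge x_n\Bigr\}=-\tfrac12 .
\]
\item[(b)] Almost surely, $\limsup_n T_n^2/(2\log\log n)=1$.
\end{enumerate}
\end{theorem}
The proof, given in Appendix~\ref{app:gdoan}, chooses coordinates in which $\Delta=o(x_n^2)$ and applies Lemma~\ref{lem:mixture}.
The matching lower bounds come from known scalar results.

\section{The Exact Tail Under Finite Moments}\label{sec:exact}
Fix $p\in(2,3]$. Throughout this section, $\xi_1,\ldots,\xi_n$ are independent and
\begin{equation}\label{eq:assume}
\E\xi_i=0,\qquad\sum_i\E\xi_i\xi_i^\top=I,\qquad\sum_i\E|\xi_i|^p\le L .
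\end{equation}

\subsection{The Tail Ratio as an Average Wealth}
The following is our main result.

\begin{theorem}\label{thm:main}
For every $A\ge1$ there is a constant $C=C(d,p,A)$ such that, whenever $x\ge0$ and $(1+x)^pL\le A$,
\begin{equation}\label{eq:main}
\Bigl|\frac{\P\{R\ge x\}}{H(x)}-\Psi(x)\Bigr|\le C(1+x)^{1+p/2}L
\qquad\text{and}\qquad|\Psi(x)-1|\le Cx^pL .
\end{equation}
In particular, $\P\{R\ge x\}/H(x)=1+O((1+x)^pL)$.
\end{theorem}

Since $1+p/2<p$, the first error tends to zero with $L$ even at the edge of the range.

To apply the theorem, consider one i.i.d.\ sample or two independent ones. Sample $j$ has size $n_j\ge2$, mean $\mu$, nonsingular covariance $\Sigma_j$, sample mean $\bar X_j$, and sample covariance $\hat\Sigma_j$.
Let $\beta_j=\E|\Sigma_j^{-1/2}(X-\mu)|^p$ for an observation $X$ from that sample. For two samples, Hotelling's statistic is
\[
T^2=(\bar X_1-\bar X_2)^\top\bigl(\hat\Sigma_1/n_1+\hat\Sigma_2/n_2\bigr)^{-1}(\bar X_1-\bar X_2).
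\]
Put $\Omega=\sum_j\Sigma_j/n_j$, and take as the $\xi_i$ the vectors $(-1)^{j-1}\Omega^{-1/2}(X-\mu)/n_j$, one for each observation.
Since $\Omega\succeq\Sigma_j/n_j$, they satisfy \eqref{eq:assume} with $L=\sum_j\beta_jn_j^{1-p/2}$.

\begin{corollary}\label{cor:hotelling}
For one or two samples, Theorem~\ref{thm:main} holds with $T$ in place of $R$ and with this value of $L$.
In particular, for fixed distributions with finite third moments, $\P\{T\ge x\}/H(x)\to1$ uniformly over $0\le x\le o(\min_jn_j^{1/6})$.
\end{corollary}

\begin{corollary}\label{cor:optimal}
Consider one sample from a fixed distribution with a finite third moment, and let $\tilde X=\Sigma^{-1/2}(X_1-\mu)$. If $x_n/n^{1/6}\to t\in[0,\infty)$, then
\[
\frac{\P\{T\ge x_n\}}{H(x_n)}\longrightarrow\int\cosh\Bigl(\frac{t^3}{3}\,\E(v\cdot\tilde X)^3\Bigr)\,\sigma(dv).
\]
The limit exceeds one if $t>0$ and some projection of $\tilde X$ has a nonzero third moment. Hence the range $o(n^{1/6})$ is optimal.
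\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cors}. We turn to the theorem.

\subsection{The Mixture as a Change of Measure}\label{sec:change}
Fix $B\ge1$ and $y\ge0$, and assume that
\begin{equation}\label{eq:regime}
\lambda=1+y,\qquad\lambda^pL\le B,\qquad L\le L_0 .
\end{equation}
Constants may now depend on $(d,p,B)$, and $L_0=L_0(d,p,B)<1$ is sufficiently small.
Note that $\lambda^2L\le B^{2/p}L^{1-2/p}$ is then as small as we wish.

\subsubsection{Crude tail bounds}
\begin{lemma}\label{lem:tails}
Under \eqref{eq:regime}, $\P\{V\not\succeq\frac12I\}\lesssim Le^{-y^2}$ and $\P\{R\ge y\}\lesssim e^{-y^2/4}$.
\end{lemma}
\begin{proof}
For $\kappa=4^{1/(p-2)}L$ we have $\sum_i\E[|\xi_i|^2;|\xi_i|>\kappa]\le L/\kappa^{p-2}\le\frac14$.
Theorem~\ref{thm:tropp} bounds the first probability by $de^{-c/L^2}$, which suffices because $y^2\le B/L$.
The second bound then follows from Lemma~\ref{lem:mixture}, where $\Delta\le B+d$.
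\end{proof}

\subsubsection{The tilted distributions}
Define $\P_\theta$ by $d\P_\theta/d\P=W_\theta/M(\theta)$. The $\xi_i$ remain independent under $\P_\theta$. Write
\[
m_i=\E_\theta\xi_i,\qquad m=\sum_im_i,\qquad\Gamma=\E_\theta V.
\]
The next lemma is proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:tilt}
Assume \eqref{eq:regime}, and let $|\theta|\le3\lambda$.
\begin{enumerate}
\item[(a)] $|\log M(\theta)|\lesssim|\theta|^pL$ and $|\nabla M(\theta)|\lesssim\lambda^2L$. This part does not require $L\le L_0$.
\item[(b)] $\sum_i\E_\theta|\xi_i|^p\lesssim L$, \ $|m-\theta|\lesssim\lambda^2L$, \ $\|\Gamma-I\|\lesssim\lambda^{p-2}L$, \ and $\sum_i|m_i|^2\lesssim\lambda L$.
\item[(c)] $\E_\theta\|V-I\|^{p/2}\lesssim L$ and $\E_\theta[(\det V)^{1/2};\|V-I\|>\frac14]\lesssim L$.
\end{enumerate}
\end{lemma}

\subsubsection{A localized mixture}
Fix a smooth, radial, nonincreasing function $\omega\ge0$ supported in the unit ball, with $\int\omega(w)e^{-|w|^2/2}dw=1$.
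For invertible $V$, \eqref{eq:wealth} gives
\[
\int W_\theta\,(\det V)^{1/2}\,\omega(V^{1/2}\theta-V^{-1/2}S)\,d\theta=e^{R^2/2}.
\]
Let $\Ec=\{y\le R<y+1\}$ and $q(r)=e^{-(r^2-y^2)/2}\one\{y\le r<y+1\}$.
Suppose that $Y\ge0$ is a random variable that vanishes unless $V\succeq\frac12I$. Tonelli's theorem yields the exact identity
\begin{equation}\label{eq:identity}
\E[Y\one_\Ec]=e^{-y^2/2}\int_{|\theta|\le3\lambda}M(\theta)\,
\E_\theta\bigl[Yq(R)(\det V)^{1/2}\omega(V^{1/2}\theta-V^{-1/2}S)\bigr]\,d\theta .
\end{equation}
The domain can be restricted in this way because the integrand vanishes unless $|V^{1/2}\theta|\le y+2$.

Fix a smooth function $\zeta$ from the symmetric matrices to $[0,1]$ that equals one on $\{\|V-I\|\le\frac14\}$ and is supported in $\{\|V-I\|<\frac12\}$. Define
\[
b(s,V)=\zeta(V)(\det V)^{1/2}\omega(V^{1/2}\theta-V^{-1/2}s),\qquad
h_\theta(s,V)=q(|V^{-1/2}s|)\,b(s,V),
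\]
with both functions equal to zero where $\zeta(V)=0$. They are bounded by a constant.
The following normal approximation is proved in Appendix~\ref{app:normal}.

\begin{proposition}\label{prop:normal}
Under \eqref{eq:regime}, for $|\theta|\le3\lambda$,
\[
|\E_\theta h_\theta(S,V)-\E h_\theta(\theta+G,I)|\lesssim\lambda^{p/2}L .
\]
\end{proposition}

\subsubsection{The probability of a shell}
\begin{proposition}\label{prop:shell}
Under \eqref{eq:regime},
\[
\bigl|\P(\Ec)-\Psi(y)\,\P\{y\le|G|<y+1\}\bigr|\lesssim\lambda^{d-1+p/2}Le^{-y^2/2}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:tilt}(a), $M(\theta)\lesssim1$ on $\{|\theta|\le3\lambda\}$. Apply \eqref{eq:identity} with $Y=\one\{V\succeq\frac12I,\|V-I\|>\frac14\}$. Lemmas~\ref{lem:tails} and~\ref{lem:tilt}(c) then give
\[
\E[(1-\zeta(V))\one_\Ec]\lesssim\lambda^dLe^{-y^2/2},
\]
which is within the allowed error. Taking $Y=\zeta(V)$ instead gives
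\[
e^{y^2/2}\,\E[\zeta(V)\one_\Ec]=\int_{|\theta|\le3\lambda}M(\theta)\,\E_\theta h_\theta(S,V)\,d\theta .
\]
We split this integral according to $r=\bigl||\theta|-y\bigr|$.

Suppose first that $r\ge3$. If $h_\theta(S,V)\ne0$, then $|V^{1/2}\theta|$ is within $2$ of $y$. Therefore
\[
\|V-I\|\ge\|V^{1/2}-I\|\ge\frac{r-2}{|\theta|}\ge\frac r{9\lambda}.
\]
By Lemma~\ref{lem:tilt}(c) and Markov's inequality, $\E_\theta h_\theta(S,V)\lesssim(\lambda/r)^{p/2}L$.
As $p/2>1$, these $\theta$ contribute $O(\lambda^{d-1+p/2}L)$.

The region $r<3$ has volume $O(\lambda^{d-1})$. By Proposition~\ref{prop:normal}, at a total cost of $O(\lambda^{d-1+p/2}L)$, we may replace $\E_\theta h_\theta(S,V)$ there by
\begin{equation}\label{eq:J}
J(\theta)=\E h_\theta(\theta+G,I)=\int q(|z|)\,\omega(\theta-z)\,\phi_I(z-\theta)\,dz .
\end{equation}
The function $J$ is radial and vanishes for $r\ge3$. Moreover,
\[
\int J(\theta)\,d\theta=e^{y^2/2}\,\P\{y\le|G|<y+1\}\lesssim\lambda^{d-2}.
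\]
Lemma~\ref{lem:tilt}(a) now gives
\[
\int M(\theta)J(\theta)\,d\theta=\int\Psi(|\theta|)J(\theta)\,d\theta=\Psi(y)\int J(\theta)\,d\theta+O(\lambda^dL).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The second bound in \eqref{eq:main} follows from Lemma~\ref{lem:tilt}(a).
If $L$ exceeds a fixed positive constant, then $x$ is bounded and the first bound is trivial. So assume that $L$ is small, and put
\begin{equation}\label{eq:rstar}
r_*=\bigl(4x^2+4\log(1/L)\bigr)^{1/2}.
\end{equation}
Then $(2+r_*)^pL\le B$ for some $B=B(A)$. Let $y_j=x+j$, and let $N$ be the least integer with $y_N\ge r_*$.
By Lemma~\ref{lem:tails} and \eqref{eq:H},
\[
\P\{R\ge y_N\}+H(y_N)\lesssim Le^{-x^2}\lesssim LH(x).
\]
For $j<N$, apply Proposition~\ref{prop:shell} at $y_j$, and use $|\Psi(y_j)-\Psi(x)|\lesssim j(1+y_j)^2L$. Summing over the shells gives
\[
|\P\{R\ge x\}-\Psi(x)H(x)|\lesssim LH(x)+L\sum_{j\ge0}(1+j)(1+y_j)^{d-1+p/2}e^{-y_j^2/2}.
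\]
We have $1+y_j\le(1+j)(1+x)$ and $y_j^2\ge x^2+j^2$. The sum is therefore $O((1+x)^{d-1+p/2}e^{-x^2/2})$, which is $O((1+x)^{1+p/2}H(x))$ by \eqref{eq:H}. \hfill$\square$

\section{Related Work}\label{sec:related}
In one dimension, Bentkus and G\"otze~\cite{BG} proved the Berry--Esseen bound for Student's statistic.
Shao~\cite{Shao1999} and Jing, Shao, and Wang~\cite{JSW} established the relative-error theory, and the tilt by $e^{u-u^2/2}$ comes from their work.
The skewness factor in Corollary~\ref{cor:optimal} is known for $d=1$; see Wang and Hall~\cite{WangHall}.
A single tilt suffices for each tail on the line. For $d\ge2$, a whole sphere of directions contributes.
The closest earlier results in higher dimensions are those of Liu and Shao~\cite{LiuShao} and Dembo and Shao~\cite{DemboShao}; see Table~\ref{tab:compare}.
The latter assume that $h(t)=\E[|X|^2;|X|\le t]$ is slowly varying and that $\E[(v\cdot X)^2;|X|\le t]\gtrsim h(t)$ uniformly over unit vectors $v$.

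The method of mixtures goes back to Ville~\cite{Ville} and Robbins~\cite{Robbins}.
De la Pe\~na, Klass, and Lai~\cite{PKL} used Gaussian mixtures of \eqref{eq:wealth} to bound self-normalized vector processes, and Lemma~\ref{lem:mixture} is in that tradition.
Our gambling interpretation follows the mixture of polynomial wealth surrogates of Ryu and Bhatt~\cite{RyuBhatt}, which builds on an inequality of Fan, Grama, and Liu~\cite{FGL}.
Mixtures of likelihood ratios have been used to evaluate the tails of maxima by Siegmund and Yakir~\cite{SY}.
Conditioning on part of the sample and Lindeberg's replacement argument are also classical devices.
What we add is the localized identity \eqref{eq:identity} for $R$, and a normal approximation (Proposition~\ref{prop:normal}) accurate enough to use in it with only $p\le3$ moments.

\begin{table}[t]
\centering
\caption{Moderate deviations of Studentized means.}\label{tab:compare}
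\begin{tabular}{llll}
\toprule
Result&Dimension&Assumption&Conclusion\\
\midrule
\cite{JSW}&$1$&$p$ moments, $2<p\le3$&ratio $=1+O((1+x)^pL)$\\
\cite{LiuShao}&fixed&$3+\delta$ moments&ratio $\to1$ for $x=o(n^{1/6})$\\
Theorem~\ref{thm:main}&fixed&$p$ moments, $2<p\le3$&ratio $=\Psi(x)+O((1+x)^{1+p/2}L)$\\
\midrule
\cite{DemboShao}&fixed&slow variation, comparable directions&logarithmic tail, iterated logarithm\\
Theorem~\ref{thm:gdoan}&fixed&generalized domain of attraction&logarithmic tail, iterated logarithm\\
\bottomrule
\end{tabular}
\end{table}

\section{Concluding Remarks}\label{sec:conclusion}
We have shown that three moments suffice for the chi-squared calibration of Hotelling's statistic throughout the range $x=o(n^{1/6})$, and that skewness breaks the calibration at the edge of this range.

Our constants depend on $d$, and we have not tracked how. The results therefore say nothing about dimensions that grow with $n$. We also do not claim that the exponent $1+p/2$ in \eqref{eq:main} is optimal.

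The barrier at $n^{1/6}$ comes from the cubic term of $\psi$. Higher-order polynomials, in the spirit of~\cite{RyuBhatt}, can remove this term. It would be interesting to know whether the corresponding statistics admit chi-squared calibration in wider ranges.

\appendices
\section{Technical Lemmas}\label{app:lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Let $u_i=\theta\cdot\xi_i$, $M_i=\E\psi(u_i)$, and $\Lambda_i=\E\xi_i\xi_i^\top$.
We have $\E u_i^2\le(|\theta|^pL)^{2/p}\lesssim1$, so Jensen's inequality gives $M_i\ge e^{-\E u_i^2/2}\gtrsim1$. Also $M_i\le\sqrt e$.

(a) By \eqref{eq:psi} and $\E\xi_i=0$,
\[
|M_i-1|\lesssim|\theta|^p\,\E|\xi_i|^p,\qquad
|\nabla M_i|=|\E[\xi_i(\psi'(u_i)-1)]|\lesssim\lambda^{p-1}\E|\xi_i|^p .
\]
Summing bounds $\log M$ and its gradient. In particular $M\lesssim1$, and the bound on $\nabla M$ follows.

(b) The density $\psi(u_i)/M_i$ is bounded, which gives the first claim. By \eqref{eq:psi},
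\[
\E[\xi_i\psi(u_i)]=\Lambda_i\theta+O(\lambda^{p-1}\E|\xi_i|^p),\qquad
\E[\xi_i\xi_i^\top\psi(u_i)]=\Lambda_i+O(\lambda^{p-2}\E|\xi_i|^p).
\]
Division by $M_i$ preserves both estimates, because $|M_i^{-1}-1|\lesssim\lambda^{p-2}\E|\xi_i|^{p-2}$ and $\E|\xi_i|^2\,\E|\xi_i|^{p-2}\le\E|\xi_i|^p$.
Summing gives the bounds on $m$ and $\Gamma$.
Finally, $|m_i|\lesssim\lambda\E|\xi_i|^2$ and $|m_i|\lesssim(\E|\xi_i|^2)^{1/2}$. Since $\E|\xi_i|^2\le d$, their product gives $|m_i|^2\lesssim\lambda\E|\xi_i|^p$.

(c) We use two standard inequalities for independent centered scalars~\cite{Petrov}. The von Bahr--Esseen inequality is $\E|\sum Y_i|^r\le2\sum\E|Y_i|^r$ for $1\le r\le2$. Rosenthal's inequality is $\E|\sum Y_i|^r\le C_r[(\sum\E Y_i^2)^{r/2}+\sum\E|Y_i|^r]$ for $r\ge2$.

Applied to each entry, the former gives $\E_\theta\|V-\Gamma\|^{p/2}\lesssim L$. Also
\[
\|\Gamma-I\|^{p/2}\lesssim L(\lambda^pL)^{(p-2)/2}\lesssim L .
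\]
This proves the first claim. For the second, \eqref{eq:det} and independence give
\[
\sum_j\E_\theta[(\det V)^{1/2};|\xi_j|>1]\le\sqrt2\,e^{\tr\Gamma}\sum_j\E_\theta|\xi_j|^p\lesssim L .
\]
If no $|\xi_j|$ exceeds one, then $V$ equals $V'=\sum_i\xi_i\xi_i^\top\one\{|\xi_i|\le1\}$, and $\|\E_\theta V'-I\|\le\frac18$ by (b).
On $\{\|V'-I\|>\frac14\}$ we therefore have $(\det V')^{1/2}\lesssim\|V'-\E_\theta V'\|^{d+1}$.
By Rosenthal's inequality, the right side has expectation $O(L^{(d+1)/2}+L)=O(L)$.
\end{proof}

\section{Deferred Proofs}
\subsection{Proof of Proposition~\ref{prop:normal}}\label{app:normal}
In this proof all probabilities refer to $\P_\theta$, and we drop the subscript $\theta$. We use Lemma~\ref{lem:tilt}(b) throughout.

\emph{Step 1: conditioning on the large summands.}
Let $\kappa=KL$ and $\tau_i=\E[|\xi_i|^2;|\xi_i|>\kappa]$. Since $\sum_i\tau_i\lesssim L/\kappa^{p-2}\le K^{2-p}$, we can fix the constant $K$ so that $\sum_i\tau_i\le\frac1{40}$. We then take $L_0$ small enough that $\kappa$ is small.

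Let $\Fc$ be generated by the vectors $\xi_i\one\{|\xi_i|>\kappa\}$. The set $\mathcal N=\{i:|\xi_i|\le\kappa\}$ is $\Fc$-measurable. Given $\Fc$, the $\xi_i$ are independent, and those outside $\mathcal N$ are known. Put
\[
s_i=\E[\xi_i|\Fc],\qquad v_i=\E[\xi_i\xi_i^\top|\Fc],\qquad c_i=v_i-s_is_i^\top .
\]
Each triple is a function of $\xi_i$ alone. Define $a=\sum_is_i$, $U=\sum_iv_i$, $Q=\sum_ic_i$, and $\bar Q=\E Q$.

For $i\in\mathcal N$ we have $\tr c_i\le\tr v_i\le\min(\kappa^2,\E|\xi_i|^2)$, and $c_i=0$ otherwise. Hence
\begin{equation}\label{eq:small}
\tr Q\lesssim1,\qquad\sum_i\|c_i\|^2\lesssim\kappa^2,\qquad\sum_{i\in\mathcal N}\E[|\xi_i|^4|\Fc]\lesssim\kappa^2,\qquad\E\|Q-\bar Q\|\lesssim\kappa .
\end{equation}
We claim that $\bar Q\succeq\frac12I$. With $\pi_i=\P\{|\xi_i|\le\kappa\}$,
\[
\E|s_i|^2=\tau_i+\pi_i^{-1}\bigl|\E[\xi_i;|\xi_i|\le\kappa]\bigr|^2,
\]
where the last term is zero if $\pi_i=0$.
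If $\pi_i\ge\frac12$, that term is at most $2(|m_i|+\sqrt{\tau_i})^2$. Otherwise it is at most $\pi_i\kappa^2\le\tau_i$.
Thus $\sum_i\E|s_i|^2\le5\sum_i\tau_i+4\sum_i|m_i|^2\le\frac14$. The claim follows from $\bar Q=\Gamma-\sum_i\E s_is_i^\top$.

\emph{Step 2: replacing the small summands.}
Define $f(a,U)=\E h(a+\bar Q^{1/2}G,U)$, where the expectation is over $G$ only. We show that
\begin{equation}\label{eq:step2}
\E h(S,V)=\E f(a,U)+O(\lambda L).
\end{equation}
We can write $q(r)=\int\one\{r<t\}\,\nu(dt)$ for a signed measure $\nu$ on $[y,y+1]$ of total variation $2$.
It therefore suffices to prove the analogue of \eqref{eq:step2} for
\[
g(s,V)=\one\{|V^{-1/2}s|<t\}\,b(s,V),\qquad0\le t\le\lambda .
\]
By \eqref{eq:small}, we may discard the event $\{\|Q-\bar Q\|>\frac14\}$, which has probability $O(\kappa)$. Condition on $\Fc$ outside this event, so that $Q\succeq\frac14I$.

For independent random signs, \eqref{eq:small} shows that $\|\sum_i\pm c_i\|$ has expectation $O(\kappa)$.
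Consequently there is a partition $\mathcal N=\mathcal N_1\cup\mathcal N_2$ with $\sum_{i\in\mathcal N_j}c_i\succeq\frac1{10}I$ for both $j$. Put
\[
D_j=\Bigl\|\sum_{i\in\mathcal N_j}(\xi_i\xi_i^\top-v_i)\Bigr\|,\qquad D=\|V-U\|\le D_1+D_2 .
\]
By \eqref{eq:small}, $\E[D_j|\Fc]\lesssim\kappa$.

The function $b(s,\cdot)$ is $O(\lambda)$-Lipschitz, since its derivative vanishes unless $|s|\lesssim\lambda$.
Next, suppose that $b(S,U)\ne0$ and $D\le\frac14$. Then $U\succeq\frac12I$, so $(1-2D)U\preceq V\preceq(1+2D)U$.
In this case the indicators in $g(S,V)$ and $g(S,U)$ can differ only if $\bigl||U^{-1/2}S|-t\bigr|\le2\lambda D$. In all cases, therefore,
\begin{equation}\label{eq:swap}
|g(S,V)-g(S,U)|\lesssim\lambda D+\sum_{j=1}^2\one\Bigl\{\|U-I\|<\tfrac12,\ \bigl||U^{-1/2}S|-t\bigr|\le4\lambda D_j\Bigr\}.
\end{equation}
To bound the $j$th indicator, condition also on the summands in $\mathcal N_j$, which fixes $D_j$.
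The centered summands in the other part are bounded by $2\kappa$, and their total covariance is at least $\frac1{10}I$ and has trace $O(1)$. The error in Theorem~\ref{thm:bentkus} is thus $O(\kappa)$.
The event asks their sum to lie between two nested ellipsoids, within distance $O(\lambda D_j)$ of the boundary of a convex set.
Its conditional probability is therefore $O(\kappa+\lambda D_j)$.
It follows that the right side of \eqref{eq:swap} has conditional mean $O(\lambda\kappa)$ given $\Fc$.

The function $g(\cdot,U)$ is bounded and nonnegative. Its superlevel sets are convex because $\omega$ is radial and nonincreasing.
Integrating Theorem~\ref{thm:bentkus} over the levels gives
\[
\E[g(S,U)|\Fc]=\E[g(a+Q^{1/2}G,U)|\Fc]+O(\kappa).
\]
Finally, $N(0,Q)$ and $N(0,\bar Q)$ are within $O(\|Q-\bar Q\|)$ in total variation. Taking expectations proves \eqref{eq:step2}.

\emph{Step 3: replacing the large summands.}
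A change of variables gives
\begin{equation}\label{eq:f}
f(a,U)=\zeta(U)\det U\int q(|z|)\,\omega(U^{1/2}\theta-z)\,\phi_{\bar Q}(U^{1/2}z-a)\,dz .
\end{equation}
The discontinuous factor $q$ no longer depends on $(a,U)$. The integrand is supported in a ball of radius one, and $|z|\le\lambda$ on its support.
Since $|\theta|\le3\lambda$ and $\bar Q\succeq\frac12I$, differentiation under the integral shows that
\[
\|\partial_a^j\partial_U^kf\|\lesssim\lambda^k\qquad(j+k\le3)
\]
everywhere. For a vector $\alpha$ and a symmetric matrix $E$, Taylor's theorem then yields
\begin{align*}
|f(a+\alpha,U+E)-f(a+\alpha,U)-\partial_Uf(a,U)[E]|
&\lesssim\min(\lambda\|E\|,\lambda^2\|E\|^2)+\lambda\|E\|\min(1,|\alpha|)\\
&\le(\lambda\|E\|)^{p/2}+\lambda\|E\||\alpha|^{p-2}.
\end{align*}
Also, $f(a+\alpha,U)$ differs from its second-order expansion in $\alpha$ by $O(|\alpha|^p)$.

The pairs $(\alpha_i,E_i)=(s_i-\E s_i,v_i-\E v_i)$ are independent and centered. Replace them one at a time by $(\gamma_i,0)$, where the $\gamma_i$ are independent centered Gaussian vectors with the covariances of the $\alpha_i$.
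The displayed linear term and the quadratic expansions cancel in expectation.
By the inequalities of Jensen and H\"older, each of
\[
\E|\alpha_i|^p,\qquad\E|\gamma_i|^p,\qquad\E\|E_i\|^{p/2},\qquad\E[\|E_i\||\alpha_i|^{p-2}]
\]
is $O(\E|\xi_i|^p)$. Therefore
\begin{equation}\label{eq:step3}
\E f(a,U)=\E h(m+\Gamma_0^{1/2}G,\Gamma)+O(\lambda^{p/2}L),
\end{equation}
where $\Gamma_0=\bar Q+\sum_i\operatorname{Cov}(s_i)=\Gamma-\sum_im_im_i^\top$.

\emph{Step 4: removing the bias.}
We have $\|\Gamma-I\|+\|\Gamma_0-I\|\lesssim\lambda L$ and $|m-\theta|\lesssim\lambda^2L$. In particular $\zeta(\Gamma)=1$. As in \eqref{eq:f},
\[
\E h(m+\Gamma_0^{1/2}G,\Gamma)=\int q(|z|)\det\Gamma\;\omega(\Gamma^{1/2}\theta-z)\,\phi_{\Gamma_0}(\Gamma^{1/2}z-m)\,dz .
\]
This integrand differs from the one in \eqref{eq:J} by $O(\lambda^2L)\,q(|z|)\one\{|z-\theta|\le2\}$.
Every sphere meets a ball of radius $2$ in a set of bounded surface measure, so
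\[
\int_{|z-\theta|\le2}q(|z|)\,dz\lesssim\int_0^1e^{-yr}\,dr\lesssim\frac1\lambda .
\]
The two integrals thus differ by $O(\lambda L)$. Combining this with \eqref{eq:step2} and \eqref{eq:step3} proves the proposition. \hfill$\square$

\subsection{Proofs of Corollaries~\ref{cor:hotelling} and~\ref{cor:optimal}}\label{app:cors}
\begin{proof}[Proof of Corollary~\ref{cor:hotelling}]
As before, we may assume that $L$ is small. Let $\lambda=1+x$. Since $\beta_j\ge1$, we have $1/n_j\le L^2$.
Write $S^{(j)},V^{(j)},R^{(j)}$ for the quantities formed from sample $j$ alone. Then $T^2=S^\top\tilde V^{-1}S$, where
\[
\tilde V=\sum_j\frac{n_j}{n_j-1}\Bigl(V^{(j)}-\frac1{n_j}S^{(j)}S^{(j)\top}\Bigr).
\]
After a linear change of coordinates, each sample satisfies \eqref{eq:assume} by itself, with the same $L$.
Take $r_*$ from \eqref{eq:rstar}. By Lemma~\ref{lem:tails}, outside an event of probability $O(LH(x))$, every $V^{(j)}$ is invertible and every $R^{(j)}$ is at most $r_*$.
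In that case $S^{(j)}S^{(j)\top}\preceq r_*^2V^{(j)}$, and so
\[
(1-\eta)V\preceq\tilde V\preceq(1+\eta)V,\qquad\eta=r_*^2L^2 .
\]
Up to an error $O(LH(x))$, the probability $\P\{T\ge x\}$ therefore lies between the two values $\P\{R\ge x\sqrt{1\pm\eta}\}$.

Now $\lambda^2\eta\lesssim\lambda^4L^2+\lambda^2L^2\log(1/L)\lesssim\lambda^2L$.
By \eqref{eq:H} and Lemma~\ref{lem:tilt}(a), replacing $x$ by $x\sqrt{1\pm\eta}$ changes $H$ by a factor $1+O(\lambda^2L)$ and changes $\Psi$ by $O(\lambda^2L)$.
Apply Theorem~\ref{thm:main} at these two points, with $2^pA$ in place of $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Take $p=3$. The first error in \eqref{eq:main} is $O(n^{-1/12})$, so only the limit of $\Psi(x_n)$ is needed.
The last estimate in \eqref{eq:psi} gives, uniformly over unit vectors $v$,
\[
n\Bigl(\E\psi\Bigl(\frac{x_nv\cdot\tilde X}{\sqrt n}\Bigr)-1\Bigr)
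=-\frac{x_n^3}{3\sqrt n}\E(v\cdot\tilde X)^3+O\Bigl(\frac{x_n^3}{\sqrt n}\,\E\Bigl[|\tilde X|^3\min\Bigl(1,\frac{x_n|\tilde X|}{\sqrt n}\Bigr)\Bigr]\Bigr).
\]
The remainder vanishes by dominated convergence. Thus $M(x_nv)\to\exp(-t^3\E(v\cdot\tilde X)^3/3)$ uniformly in $v$.
Averaging over the sphere, and pairing $v$ with $-v$, gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gdoan}}\label{app:gdoan}
\emph{Lower bounds.}
For a fixed unit vector $v$, \eqref{eq:TR} implies
\[
T_n^2\ge\frac{n-1}{n}\cdot\frac{(\sum_{i\le n}v\cdot X_i)^2}{\sum_{i\le n}(v\cdot X_i)^2}.
\]
By \eqref{eq:HK}, the centered scalar $v\cdot X$ is in the domain of attraction of the normal law.
For such a variable, the self-normalized sum exceeds $x_n$ with probability $e^{-(1/2+o(1))x_n^2}$ whenever $x_n\to\infty$ and $x_n=o(\sqrt n)$~\cite{Shao1997}.
Its ratio to $\sqrt{2\log\log n}$ has upper limit one almost surely~\cite{GK}. These facts give the lower bounds in (a) and (b).

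\emph{A uniform truncation estimate.}
Let $u_v(t)=\E\min((v\cdot X)^2,t^2)$, so that $u_v'(t)=2t\,\P\{|v\cdot X|>t\}$ almost everywhere. Fix $\eta\in(0,\frac14]$.
By \eqref{eq:HK}, for all large $t$, all unit $v$, and all $s\ge t$,
\[
\P\{|v\cdot X|>s\}\le\eta\,u_v(s)/s^2,\qquad\text{and hence}\qquad u_v(s)\le u_v(t)(s/t)^{2\eta}.
\]
Integration gives $\E[|v\cdot X|;|v\cdot X|>t]\le3\eta\,u_v(t)/t$.
Let $\rho(u)=u^2$ for $|u|\le1$ and $\rho(u)=2|u|-1$ otherwise. Taking $t=\eps/|\theta|$, we obtain for each fixed $\eps\in(0,1]$ that
\begin{equation}\label{eq:lindeberg}
\E[|\theta\cdot X|;|\theta\cdot X|>\eps]=o\bigl(\E\rho(\theta\cdot X)\bigr)\qquad\text{as }\theta\to0 .
\end{equation}

\emph{Choice of coordinates.}
Put $x^2=nx_n^2/(n+x_n^2)\sim x_n^2$ and $\ell=n/x^2\to\infty$.
The set $\{\theta:\ell\,\E\rho(\theta\cdot X)\le1\}$ is a symmetric convex body that shrinks to the origin as $\ell\to\infty$.
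By John's theorem, for some invertible matrix $F$, it contains the image of the unit ball under $F^\top$ and is contained in $\sqrt d$ times that image.
Let $Y=FX$. Since $\rho(su)\le s^2\rho(u)$ for $s\ge1$,
\[
1/d\le\ell\,\E\rho(v\cdot Y)\le1\qquad(|v|=1).
\]
Apply \eqref{eq:lindeberg} to the coordinates of $Y$, and use $\rho(u)\le\min(u^2,2|u|)$. For each fixed $\eps\in(0,1]$, this gives
\begin{equation}\label{eq:Y}
\ell\,\E[|Y|;|Y|>\eps]\to0,\qquad\ell\,\E[|Y|^2;|Y|\le1]\le d,\qquad\ell\,\E[YY^\top;|Y|\le\eps]\succeq(1/d-o(1))I .
\end{equation}

\emph{Upper bounds.}
Set $\xi_i=\sqrt{2d}\,FX_i/x$. By the last part of \eqref{eq:Y} with $\eps=1/(7\sqrt d)$, Theorem~\ref{thm:tropp} gives $\P\{V_n\not\succeq\frac12I\}\le de^{-x^2}$ for large $n$.
On the complementary event, $V_k\succeq\frac12I$ for all $k\ge n$, and by \eqref{eq:TR} the inequality $T_k\ge x_n$ implies $R_k\ge x$.

Apply Lemma~\ref{lem:mixture} to the first $2n$ vectors. For each fixed $\eps\in(0,1]$, \eqref{eq:Y} gives
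\[
\frac\Delta{x^2}\lesssim\ell\,\E\min(|Y|,|Y|^3)+\ell\,\E\min\Bigl(\frac{|Y|}x,\frac{|Y|^2}{x^2}\Bigr)\le\eps d+o(1).
\]
Hence $\Delta=o(x^2)$, and $\P\{\max_{n\le k\le2n}T_k\ge x_n\}\le e^{-(1/2-o(1))x_n^2}$. This proves (a).
For (b), take $x_n^2=2(1+\eta)\log\log n$ with $\eta>0$, and apply the Borel--Cantelli lemma along $n=2^j$. \hfill$\square$

\end{document}
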